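\documentclass[11pt]{amsart}
\usepackage[a4paper,centering,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fq}{\mathbb{F}_{q}}

\begin{document}
\title[Dimensional estimates of optimal length]{Dimensional estimates of optimal length for subvarieties of linear algebraic groups}
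\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\leq\mathrm{GL}_{n}$ be a connected, almost simple linear algebraic group of rank $r$ and dimension $\delta$ over an arbitrary field $K$. We show that
\[|A\cap V|\leq\delta^{d}\deg(V)\,|A^{31r\delta}|^{d/\delta}\]
for all finite generating sets $A\ni e$ of $G(K)$ and all $d$-dimensional subvarieties $V\subseteq G$. In the best earlier estimate, due to Bajpai, Dona and Helfgott, the leading constant is doubly exponential in $d$ and the length of the products is exponential in $n^{2}$.

The length $O(r^{3})$ is optimal: for $\mathrm{SL}_{r+1}$, no estimate of this kind holds with length below $(r-2)(r^{2}+r-1)$. For large symmetric sets we replace $\delta^{d}$ by $2$, so that both constants are optimal up to absolute factors.

We deduce a product theorem with exponent $1+c/r^{5}$, and the diameter bound $(\log|L|)^{O(r^{4})}$, for all finite simple groups $L$ of Lie type.
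\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

A slowly growing set of generators of a simple algebraic group cannot concentrate on a subvariety. A \emph{dimensional estimate} makes this principle quantitative. Given $G\leq\GL_{n}$, a subvariety $V\subseteq G$ and a finite set $A\subseteq G$, it asserts that
\begin{equation}\label{eq:dimest}
|A\cap V|\leq C_{1}|A^{C_{2}}|^{\frac{\dim(V)}{\dim(G)}},
\end{equation}
where $A^{k}=\{a_{1}\cdots a_{k}:a_{i}\in A\}$ and the constants are independent of $A$ and of the field. We call $C_{2}$ the \emph{length} of the estimate. This paper is about how small $C_{1}$ and $C_{2}$ can be. Throughout, $r$ is the rank of $G$, $\delta=\dim(G)$ and $d=\dim(V)$.

\subsection{Context: Earlier dimensional estimates}

\subsubsection{Subgroups and approximate subgroups}
Larsen and Pink \cite{LP11} proved \eqref{eq:dimest} for sufficiently general finite subgroups $A$. Helfgott \cite{Hel08,Hel11} used estimates for arbitrary sets and particular varieties to prove growth in $\SL_{2}$ and $\SL_{3}$, and Hrushovski \cite{Hru12} studied approximate subgroups through model theory. General estimates are due to Breuillard, Green and Tao \cite{BGT11} and to Pyber and Szab\'o \cite{PS16}. They lead to the \emph{product theorem}: if $A$ generates a finite simple group $L$ of Lie type of rank $r$, then
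\begin{equation}\label{eq:prodthm}
A^{3}=L\qquad\text{or}\qquad|A^{3}|\geq|A|^{1+\varepsilon(r)}
\end{equation}
for some $\varepsilon(r)>0$. The dependence on $r$ is inexplicit in \cite{BGT11} and of tower type in \cite{PS16}.

\subsubsection{Explicit constants}
The strongest general result known to us is that of Bajpai, Dona and Helfgott \cite[Thm.~1.1]{BDH24}. For $A$ generating $G(K)$ and $|K|\geq r+n\deg(G)$, it gives
\begin{equation}\label{eq:old}
C_{1}=(2\delta\deg(V))^{\delta^{d}},\qquad C_{2}=n^{n^{2}+3}.
\end{equation}
For untwisted classical groups they remove the condition on $|K|$ and obtain $C_{2}=n^{2}2^{n^{2}+1}$. In \cite{BDH21} the same authors reach constants of the form $\exp(r^{O(1)})$ for tori and conjugacy classes. Bajpai and Dona \cite{BD24} carry these methods over to finite subgroups. In the other direction, it is observed in \cite{BDH24} that an example from \cite{PS16} forces $C_{2}\gg r^{2}$.

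\subsection{Results. Dependency on the rank.}

Our estimate is linear in the degree of $V$, and its length is cubic in the rank.

\begin{theorem}\label{th:main}
Let $G\leq\GL_{n}$ be a connected, almost simple linear algebraic group of rank $r$ and dimension $\delta$, defined over any field $K$. Let $A\subseteq G(K)$ be finite, with $e\in A$ and $\langle A\rangle=G(K)$. Then every subvariety $V\subseteq G$ of dimension $d$, defined over $\overline{K}$, satisfies \eqref{eq:dimest} with
\[C_{1}=\delta^{d}\deg(V),\qquad C_{2}=31r\delta.\]
If $G$ is not of type $E_{7}$ or $E_{8}$, we may take $C_{2}=14r\delta$.
\end{theorem}

Since $\delta\leq4r^{2}$, the length is $O(r^{3})$. One might have expected the truth to be $O(r^{2})$, in line with the known lower bound. That is not the case.

\begin{theorem}\label{th:lower}
Let $G=\SL_{r+1}$ with $r\geq3$, and let $V=\{\diag(x,x^{-1},1,\ldots,1)\}$, a curve of degree $2$. Let $k<(r-2)(r^{2}+r-1)$ and $C_{1}>0$. For every sufficiently large prime $p$ there is a generating set $A$ of $G(\mathbb{F}_{p})$, with $e\in A=A^{-1}$ and $|A|\geq p$, such that $|A\cap V|>C_{1}|A^{k}|^{1/\delta}$.
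\end{theorem}

Thus the least admissible length for $\SL_{r+1}$ lies between $(1-o(1))r\delta$ and $14r\delta$. As for $C_{1}$, it must exceed $\deg(V)$: take $A=\SL_{n}(\Fq)$ and let $V$ be a union of cosets of a root subgroup by elements of $A$. For large sets we match both lower bounds at once, up to absolute factors.

\begin{theorem}\label{th:large}
There is an absolute constant $C$ with the following property. If, in Theorem~\ref{th:main}, we also have $A=A^{-1}$ and $|A|\geq\delta^{C\delta^{3}}$, then
\[|A\cap V|\leq2\deg(V)\,|A^{217r\delta}|^{d/\delta}.\]
\end{theorem}

For smaller sets we do not know whether the factor $\delta^{d}$ can be removed while keeping the length polynomial; see \S\ref{se:concl}.
\smallskip

\emph{Remarks on the statement.} The symbol $\langle A\rangle$ denotes the group generated by $A$, and Theorem~\ref{th:main} does not require $A=A^{-1}$. Almost simplicity is meant over $\overline{K}$ (\S\ref{se:linalg}). So the theorem covers the untwisted classical groups of \cite{BDH24}, including the orthogonal ones, as well as non-split groups such as $\mathrm{SU}_{n}$. The generation hypothesis can be weakened considerably (Theorem~\ref{th:general}).
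\smallskip

\emph{Remarks on the method of proof.} The proof in \cite{BDH24}, like that of Larsen and Pink, is an induction through fibres of product maps, in which degrees grow at every step. We have no such induction and no escape from subvarieties. There are three ingredients.

(a) We replace $A$ by the set $Z$ of common zeros of all polynomials of degree $\leq t$ vanishing on $A$. This operation is compatible with products, at no cost in $t$. If $Z$ is infinite, then $Z^{k}$ is dense in $G$ for a suitable $k$, and so $A^{k}$ is large. If $Z$ is finite, B\'ezout's theorem bounds $|A\cap V|$ for all $V$ simultaneously. The set $Z$ is the finite degree Zariski closure of Nie and Wang \cite{NW15}. Studying polynomials that vanish on iterated product sets is the basic idea of the zero estimates of transcendence theory \cite{MW81,Phi86}.

(b) To make $Z^{k}$ dense we gain one dimension at a time, by the stabilizer argument of \cite[Lem.~4.5]{LP11}.

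(c) Each gain costs only $O(r)$ elements of $A$, because a connected subgroup generates $G$ after $O(r)$ rounds of conjugation (\S\ref{se:conj}). The main step is a version for matrix algebras of an argument on digraphs from the theory of synchronizing automata, due to Rystsov \cite{Rys00}; see also Zhu \cite[\S3.1]{Zhu24}.

\subsection{Applications}

We insert our estimate into the pivoting argument of \cite{BGT11,PS16}. Write $\diam(L)$ for the least $m$ such that $A^{m}=L$ for all generating sets $A$ with $e\in A=A^{-1}$.

\begin{theorem}\label{th:growth}
Let $L$ be a finite simple group of Lie type of (untwisted) rank $r$.
\begin{enumerate}[(i)]
\item If $A$ generates $L$ and $e\in A=A^{-1}$, then either $A^{3}=L$ or $|A^{3}|\geq|A|^{1+c/r^{5}}$, where $c>0$ is absolute.
\item $\diam(L)\leq(2r)^{O(r^{4})}(\log|L|)^{O(r^{2}\log2r)}\leq(\log|L|)^{O(r^{4})}$.
\end{enumerate}
\end{theorem}

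We know of no earlier bound for $\varepsilon(r)$ in \eqref{eq:prodthm} that is polynomial in $1/r$; examples in \cite{PS16} show that $\varepsilon(r)=O(1/r)$. The bound $(\log|L|)^{O(r^{4})}$ was proved in \cite{BDH21} for untwisted classical groups whose characteristic exceeds the size of the matrices. The remaining cases are mentioned as open in \cite[\S1]{EMST26}. In the cases it covers, \cite{BDH21} has the slightly better exponent $O(r^{2})$ in the first inequality of (ii).

\section{Basic tools and preliminaries}\label{se:prelim}

All implied constants are absolute.

\subsection{Varieties}

A \emph{variety} is a Zariski-closed subset of an affine space over $\overline{K}$, not necessarily irreducible. Its degree is the sum of the degrees of its irreducible components. We use two standard facts, for which see \cite[\S2.1]{BDH24}. First, $\deg(V\cap V')\leq\deg(V)\deg(V')$ (B\'ezout). Second, if $f$ is given by polynomials of degree $\leq D$, where $D\geq1$, then
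\begin{equation}\label{eq:image}
\deg(\overline{f(V)})\leq\deg(V)D^{\dim(V)}.
\end{equation}
The following consequence of B\'ezout's theorem is well known.

\begin{lemma}\label{le:bezout}
Let $t\geq1$, let $Z$ be the zero set of a family of polynomials of degree $\leq t$, and let $V$ be a variety such that $V\cap Z$ is finite. Then $|V\cap Z|\leq\deg(V)t^{\dim(V)}$.
\end{lemma}

\begin{proof}
We use induction on $\dim(V)$, and we may take $V$ irreducible. The claim is clear for a point. Otherwise some $P$ in the family does not vanish identically on $V$. Then $V'=V\cap\{P=0\}$ contains $V\cap Z$, has smaller dimension than $V$, and has degree $\leq t\deg(V)$.
\end{proof}

Applied to the polynomials $x_{i}^{q}-x_{i}$, the lemma shows that every variety $V\subseteq\mathbb{A}^{N}$ over $\overline{\Fq}$ satisfies
\begin{equation}\label{eq:trivial}
|V\cap\Fq^{N}|\leq\deg(V)q^{\dim(V)}.
\end{equation}

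\subsection{Linear algebraic groups}\label{se:linalg}

We identify algebraic groups with their $\overline{K}$-points. A connected group is \emph{almost simple} if it is non-abelian and its only connected closed normal subgroups are the trivial group and itself.

From now on $G\leq\GL_{n}$ is connected and almost simple. It is perfect, so it lies in $\SL_{n}$ and is closed in $\Mat_{n}$; degrees are taken in $\Mat_{n}$. By the classification, $r(r+2)\leq\delta\leq4r^{2}$. We write $\pi:\tilde{G}\to G$ for the simply connected cover. The centre of $\tilde{G}$ has at most $r+1$ elements. Put
\begin{equation}\label{eq:lambda}
\lambda=\begin{cases}\delta&\text{if $G$ is of type $E_{7}$ or $E_{8}$,}\\14r&\text{otherwise.}\end{cases}
\end{equation}
Then $\lambda\leq31r$ always, and $\lambda\geq\delta$ for all five exceptional types.

A subgroup generated by irreducible constructible sets that all contain $e$ is closed and connected \cite[Prop.~2.2]{Bor91}. If $G$ is defined over an infinite field $K$, then $G(K)$ is dense in $G$ \cite[Cor.~18.3]{Bor91}.

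\subsection{Groups over finite fields}

Let $H$ be a connected linear algebraic group over $\Fq$ whose maximal tori have dimension $k$. Then $|H(\Fq)|=q^{\dim(H)}\prod_{i=1}^{k}(1-\epsilon_{i}q^{-d_{i}})$ for some integers $d_{i}\geq1$ and roots of unity $\epsilon_{i}$. (See \cite[\S2.9]{Car93} for reductive groups; the unipotent radical $U$ contributes a factor $q^{\dim(U)}$.) Hence
\begin{equation}\label{eq:order}
q^{\dim(H)}(1-1/q)^{k}\leq|H(\Fq)|\leq q^{\dim(H)}(1+1/q)^{k}.
\end{equation}

For $G$ defined over $\Fq$, put $G(\Fq)^{+}=\pi(\tilde{G}(\Fq))$. Isogenous groups have equally many rational points, so this subgroup has index at most $r+1$ in $G(\Fq)$. If $q\geq4$, a theorem of Tits says that $\tilde{G}(\Fq)$ is quasisimple, with centre contained in that of $\tilde{G}$ \cite[\S24.2]{MT11}.

\begin{lemma}\label{le:finite}
Let $G$ be defined over $\Fq$, with $q\geq r+3$. If a connected closed subgroup $H\neq\{e\}$ of $G$ is defined over $\Fq$ and normalized by $G(\Fq)^{+}$, then $H=G$.
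\end{lemma}

\begin{proof}
Passing to the identity component of $\pi^{-1}(H)$, we may assume that $G=\tilde{G}$. Then $H(\Fq)$ is normal in $G(\Fq)$. By \eqref{eq:order} it has at least $q-1>r+1$ elements, so it is not central. Hence $H(\Fq)=G(\Fq)$.

If $H\neq G$, then \eqref{eq:order} gives $q^{\delta}(1-1/q)^{r}\leq q^{\delta-1}(1+1/q)^{r}$, and so
\[r+3\leq q\leq\left(1+\frac{2}{q-1}\right)^{r}\leq\left(1+\frac{2}{r+2}\right)^{r}.\]
The right side is less than $4$ for $r\leq4$, and less than $\exp(2)<8$ for all $r$. This is a contradiction.
\end{proof}

\section{Generation by conjugates}\label{se:conj}

Let $A\subseteq G$ with $e\in A$, and let $H_{0}\leq G$ be closed and connected. Define
\begin{equation}\label{eq:chain}
H_{j}=\langle gH_{0}g^{-1}:g\in A^{j}\rangle,\qquad\text{so that}\qquad H_{j+1}=\langle aH_{j}a^{-1}:a\in A\rangle.
\end{equation}
This is an increasing sequence of closed connected subgroups. If $H_{j+1}=H_{j}$, then $aH_{j}a^{-1}=H_{j}$ for all $a\in A$, by comparison of dimensions. So the sequence increases strictly until it reaches a limit $H_{\infty}$, which is normalized by $\langle A\rangle$.

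A count of dimensions shows that the limit is reached within $\delta$ steps. We need $O(r)$ steps. We first make the groups irreducible in a small representation, and then bound chains of semisimple groups.

\begin{lemma}\label{le:algebra}
Let $W$ be a vector space of dimension $N\geq1$ over $\overline{K}$, and let $A\subseteq\GL(W)$ contain the identity. Let $R_{0}$ be a unital subalgebra of $\End(W)$, and let $R_{j+1}$ be the algebra generated by the $aR_{j}a^{-1}$, $a\in A$. If $R_{j}=\End(W)$ for some $j$, then $R_{3N-3}=\End(W)$.
\end{lemma}

\begin{proof}
To a unital subalgebra $R$ we attach three integers between $1$ and $N$:
\begin{itemize}
\item $\ell(R)$, the composition length of $W$ as an $R$-module;
\item $\sigma(R)$, the length of the socle of $W$, which is also the largest number of nonzero submodules whose sum is direct;
\item $\mu(R)$, the largest number of nonzero pairwise orthogonal idempotents in $R$.
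\end{itemize}
They are invariant under conjugation. When $R$ is enlarged, $\ell$ and $\sigma$ cannot increase and $\mu$ cannot decrease. The integer $\ell+\sigma-\mu$ lies between $2-N$ and $2N-1$. It therefore suffices to show that, if $R_{j}$ and $R_{j+1}$ have the same three invariants, then $R_{j}=\End(W)$.

Fix $a\in A$ and put $R=aR_{j}a^{-1}\subseteq R_{j+1}$. Since $\ell(R)=\ell(R_{j+1})$, every simple $R_{j+1}$-submodule of $W$ remains simple over $R$. So the socle for $R_{j+1}$ is contained in the socle for $R$. Since $\sigma(R)=\sigma(R_{j+1})$, the two socles coincide. If $W_{0}$ is the socle for $R_{j}$, this says that the socle for $R_{j+1}$ equals $aW_{0}$ for every $a\in A$, including the identity. Thus $aW_{0}=W_{0}$ for all $a\in A$. By induction $W_{0}$ is invariant under every $R_{i}$, hence under $\End(W)$. Therefore $W_{0}=W$.

Now $W$ is a faithful semisimple module for both $R_{j}$ and $R_{j+1}$, so both algebras are semisimple. For a semisimple algebra, $\mu$ is the sum of the dimensions of the simple modules, taken up to isomorphism, and the dimension of the algebra is the sum of their squares. Let $W_{1},\ldots,W_{m}$ be the distinct simple $R_{j+1}$-modules. Their restrictions to $R_{j}$ are simple, and every simple $R_{j}$-module is among them. Since $\mu(R_{j})=\mu(R_{j+1})$, these restrictions are pairwise non-isomorphic. Hence $\dim(R_{j})=\dim(R_{j+1})$. The sequence is then constant from $j$ onwards, and $R_{j}=\End(W)$.
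\end{proof}

\begin{lemma}\label{le:semisimple}
A strictly increasing chain of non-trivial connected semisimple closed subgroups of $G$ has at most $8r-4$ terms.
\end{lemma}

\begin{proof}
For an almost simple group $Q$ of rank $k$, let $\theta(Q)$ count the integers less than $\dim(Q)$ that are dimensions of almost simple groups of rank $k$. There is at most one exceptional type of each rank, and $B_{k}$ and $C_{k}$ have equal dimension, so $0\leq\theta(Q)\leq3$. Set $\psi(Q)=8k-7+\theta(Q)$.

For $H$ semisimple, let $\psi(H)$ be the sum of $\psi(Q)$ over the almost simple factors $Q$ of $H$. This number is invariant under isogeny. If $H$ has rank $k$ and $m$ factors, then $m\leq\psi(H)\leq8k-4m$. It is thus enough to prove that $\psi(H)<\psi(H')$ whenever $H\lneq H'$ are connected and semisimple.

Suppose first that $H'$ is almost simple of rank $k$. If $H$ has rank less than $k$ or has at least two factors, then $\psi(H)\leq8k-8<\psi(H')$. Otherwise $H$ is almost simple of rank $k$ and of smaller dimension than $H'$, so $\theta(H)<\theta(H')$.

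In general, let $\pr_{i}$ be the quotient map of $H'$ by the product of all its factors except the $i$-th. The factors of $\pr_{i}(H)$ are isogenous to those factors of $H$ that $\pr_{i}$ does not kill, and each factor of $H$ survives under at least one $\pr_{i}$. By the first case,
\[\psi(H)\leq\sum_{i}\psi(\pr_{i}(H))\leq\sum_{i}\psi(\pr_{i}(H'))=\psi(H').\]
If equality held throughout, each factor of $H$ would survive exactly once, and $\pr_{i}(H)=\pr_{i}(H')$ for all $i$. Then $\dim(H)=\sum_{i}\dim(\pr_{i}(H))=\dim(H')$, which is false.
\end{proof}

\begin{proposition}\label{pr:conj}
In the notation of \eqref{eq:lambda} and \eqref{eq:chain}, if $H_{\infty}=G$ then $H_{\lambda-1}=G$.
\end{proposition}

\begin{proof}
We have $\dim(H_{0})\geq1$, so $H_{\delta-1}=G$. This settles the exceptional types. Let $G$ be of classical type. Replacing $A$ by $\pi^{-1}(A)$ and $H_{0}$ by the identity component of $\pi^{-1}(H_{0})$, we may assume that $G$ is simply connected. A non-trivial composition factor of the natural module gives an irreducible representation $\varphi:G\to\SL(W)$ with finite kernel and $\dim(W)\leq2r+1$.

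Let $R_{j}$ be the linear span of $\varphi(H_{j})$. These algebras are as in Lemma~\ref{le:algebra} for the set $\varphi(A)$, and they eventually equal $\End(W)$ by Burnside's theorem. So $H_{j}$ is irreducible on $W$ for all $j\geq6r$. For such $j$, the solvable radical of $H_{j}$ acts on $W$ by scalars of determinant $1$; being connected, it is trivial. Thus $H_{6r},H_{6r+1},\ldots$ are non-trivial and semisimple, and they increase strictly until they reach $G$. Lemma~\ref{le:semisimple} gives $H_{14r-5}=G$.
\end{proof}

\section{Dimensional estimates}\label{se:dimest}

\subsection{Closures and dense products}

For $X\subseteq G$ and an integer $t\geq1$, let $\cl_{t}(X)$ be the set of common zeros in $G$ of all polynomials on $\Mat_{n}$ of degree $\leq t$ that vanish on $X$. It is a closed set containing $X$.

\begin{lemma}\label{le:closure}
Let $X,Y\subseteq G$.
\begin{enumerate}[(i)]
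\item $\cl_{t}(X)\cl_{t}(Y)\subseteq\cl_{t}(XY)$.
\item If $|X|<\binom{t+\delta}{\delta}$, then $\cl_{t}(X)\neq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ have degree $\leq t$ and vanish on $XY$. Matrix multiplication is bilinear, so $P(xy)$ has degree $\leq t$ in each of $x$ and $y$ separately. For fixed $y\in Y$ it vanishes for all $x\in X$, hence for all $x\in\cl_{t}(X)$. For fixed $x\in\cl_{t}(X)$ it therefore vanishes for all $y\in Y$, hence for all $y\in\cl_{t}(Y)$.

(ii) Some $\delta$ of the matrix entries are algebraically independent as functions on $G$. The polynomials of degree $\leq t$ in these entries form a space of dimension $\binom{t+\delta}{\delta}$. Some nonzero element of this space vanishes on $X$, and it does not vanish identically on $G$.
\end{proof}

For a nonempty closed set $Z\subseteq G$, let $H(Z)$ be the subgroup generated by the sets $YY^{-1}$, where $Y$ runs over the irreducible components of $Z$. It is closed and connected, and it is trivial only if $Z$ is finite.

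\begin{proposition}\label{pr:dense}
Let $e\in A\subseteq G$, let $Z\subseteq G$ be closed and nonempty, and form the sequence \eqref{eq:chain} with $H_{0}=H(Z)$. If $H_{\infty}=G$, then $(A^{\lambda-1}Z)^{\delta}$ is dense in $G$.
\end{proposition}

\begin{proof}
For $0\leq i\leq\delta$ we construct an irreducible closed set $X_{i}$, of dimension $\geq i$, inside the closure of $(A^{\lambda-1}Z)^{i}$. Start with $X_{0}=\{e\}$. If $X_{i}=G$, take $X_{i+1}=G$.

Otherwise $\{h\in G:X_{i}h=X_{i}\}$ is a proper subgroup of $G$. By Proposition~\ref{pr:conj}, $G$ is generated by the elements $gy_{1}y_{2}^{-1}g^{-1}$, where $g\in A^{\lambda-1}$ and $y_{1},y_{2}$ lie in a common component $Y$ of $Z$. For one such choice we must then have $X_{i}gy_{1}\neq X_{i}gy_{2}$. The irreducible set $X_{i+1}=\overline{X_{i}gY}$ contains these two distinct closed sets, both of dimension $\dim(X_{i})$. Hence $\dim(X_{i+1})>\dim(X_{i})$.
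\end{proof}

\subsection{Main theorem}

In the following version, the set $S$ being counted need not be related to the generating set.

\begin{theorem}\label{th:general}
Let $A,S\subseteq G$ be finite and nonempty, with $e\in A$. Assume one of the following.
\begin{enumerate}[(a)]
\item The only connected closed subgroups of $G$ normalized by $\langle A\rangle$ are $\{e\}$ and $G$. (This holds if $\langle A\rangle$ is dense in $G$.)
\item $G$ is defined over $\Fq$, both $A$ and $S$ lie in $G(\Fq)$, and $\langle A\rangle\supseteq G(\Fq)^{+}$.
\end{enumerate}
Then every subvariety $V\subseteq G$ of dimension $d$ satisfies
\[|S\cap V|\leq\delta^{d}\deg(V)\,\bigl|(A^{\lambda-1}S)^{\delta}\bigr|^{d/\delta}.\]
\end{theorem}

\begin{proof}
In case (b), if $q\leq r+2$ then $q\leq\delta$, and \eqref{eq:trivial} gives the result. So in that case we assume $q\geq r+3$.

Let $X=(A^{\lambda-1}S)^{\delta}$, and let $t$ be the least non-negative integer with $\binom{t+\delta}{\delta}>|X|$. Then $t\geq1$ and
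\[t^{\delta}\leq t(t+1)\cdots(t+\delta-1)=\delta!\binom{t-1+\delta}{\delta}\leq\delta^{\delta}|X|.\]
Put $Z=\cl_{t}(S)$. If $Z$ is finite, Lemma~\ref{le:bezout} gives $|S\cap V|\leq|Z\cap V|\leq\deg(V)t^{d}$, as required.

Suppose that $Z$ is infinite, and form the sequence \eqref{eq:chain} with $H_{0}=H(Z)\neq\{e\}$. Its limit $H_{\infty}$ is non-trivial and normalized by $\langle A\rangle$. In case (a), it follows that $H_{\infty}=G$.

In case (b), let $F$ be the map raising all matrix entries to the $q$-th power. It fixes $S$ pointwise, so raising coefficients to the $q$-th power permutes the polynomials of degree $\leq t$ that vanish on $S$. Hence $F(Z)=Z$, and $F$ permutes the components of $Z$. As $F$ also fixes $A$ pointwise, $F(H_{\infty})=H_{\infty}$. Thus $H_{\infty}$ is defined over $\Fq$, and $H_{\infty}=G$ by Lemma~\ref{le:finite}.

In both cases $(A^{\lambda-1}Z)^{\delta}$ is dense in $G$, by Proposition~\ref{pr:dense}. But Lemma~\ref{le:closure} shows that this set lies in $\cl_{t}(X)$, a proper closed subset of $G$. This contradiction completes the proof.
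\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $S=A$ in Theorem~\ref{th:general}. Hypothesis (a) holds if $K$ is infinite, and hypothesis (b) holds if $K$ is finite. We obtain $C_{2}=\lambda\delta$.
\end{proof}

\begin{remark}
Taking $A=S=\Gamma$ gives an explicit Larsen--Pink inequality. If a finite subgroup $\Gamma\leq G$ satisfies (a), for instance because it is irreducible on the Lie algebra of $G$, then $|\Gamma\cap V|\leq\delta^{d}\deg(V)|\Gamma|^{d/\delta}$ for all $V$.
\end{remark}

\subsection{The lower bound}

Our example is a variant of the one in \cite{PS16}, where a torus is supplemented by a few further generators. We use a torus of dimension one and place the only non-monomial generator far away from it. Each new parameter must then be carried along the whole diagonal before it can contribute.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $n=r+1\geq4$. For $1\leq i<n$, let $s_{i}$ have the block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$, and agree with the identity elsewhere. Let $u=I+E_{n-1,n}$, and put
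\[A=V(\mathbb{F}_{p})\cup\{s_{1}^{\pm1},\ldots,s_{n-1}^{\pm1},u^{\pm1}\}.\]
Conjugating $u^{\pm1}$ by products of the $s_{i}$ yields all the matrices $I\pm E_{ab}$ with $a\neq b$. So $A$ generates $\SL_{n}(\mathbb{F}_{p})$. Also $e\in A=A^{-1}$, $|A|\geq p$ and $|A\cap V|=p-1$. We shall prove that
\begin{equation}\label{eq:count}
|A^{k}|\leq(2n+1)^{k}p^{\,n+k/(n-3)}.
\end{equation}
The hypothesis on $k$ says exactly that $n+k/(n-3)<n^{2}-1=\delta$, so the theorem follows on letting $p\to\infty$.

The \emph{pattern} of a word $g_{1}\cdots g_{k}$ in $A$ records, for each $j$, either that $g_{j}\in V$ or which of the other $2n$ letters $g_{j}$ is. There are $(2n+1)^{k}$ patterns; fix one. Let $w_{j}$ be the ordered product of the letters $s_{i}^{\pm1}$ among $g_{1},\ldots,g_{j}$. It is a signed permutation matrix depending only on the pattern, and
\begin{equation}\label{eq:rewrite}
g_{1}\cdots g_{k}=\Bigl(\prod_{j}w_{j}g_{j}w_{j}^{-1}\Bigr)w_{k},
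\end{equation}
where the product is taken, in order, over the $j$ with $g_{j}\in V\cup\{u^{\pm1}\}$.

Let $v_{1},\ldots,v_{n}$ be the standard basis, and define $\pos_{a}(j)$ by $w_{j}v_{\pos_{a}(j)}=\pm v_{a}$. In passing from $j-1$ to $j$, at most two of these numbers change, each by $1$. Hence
\begin{equation}\label{eq:variation}
\sum_{a=1}^{n}\sum_{j=1}^{k}|\pos_{a}(j)-\pos_{a}(j-1)|\leq2k.
\end{equation}
Write $D_{a}(x)$ for the diagonal matrix with $x$ in place $a$ and $1$ elsewhere. If $g_{j}\in V$, its factor in \eqref{eq:rewrite} is $D_{a}(x)D_{b}(x^{-1})$ for some $x\in\mathbb{F}_{p}^{\times}$, where $\pos_{a}(j)=1$ and $\pos_{b}(j)=2$. If $g_{j}=u^{\pm1}$, its factor is a transvection $I\pm E_{ab}$ determined by the pattern, where $\pos_{a}(j)=n-1$ and $\pos_{b}(j)=n$. We say that this transvection \emph{involves} $a$ and $b$.

For each $a$, divide the factors $D_{a}(\cdot)$ into \emph{runs}: two factors belong to the same run if no transvection involving $a$ stands between them. Now $D_{a}(x)$ commutes with all diagonal matrices and with all transvections not involving $a$. So each run can be merged into a single factor, and the product \eqref{eq:rewrite} is determined by one element of $\mathbb{F}_{p}^{\times}$ per run.

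Let $m_{a}$ be the number of runs for $a$. Between two consecutive runs, $\pos_{a}$ goes from a value $\leq2$ to a value $\geq n-1$ and back. By \eqref{eq:variation}, $2(n-3)\sum_{a}(m_{a}-1)\leq2k$. There are thus at most $n+k/(n-3)$ runs in all, and \eqref{eq:count} follows.
\end{proof}

\section{Growth and diameter bounds}\label{se:diam}

We now prove Theorems~\ref{th:growth} and~\ref{th:large}. The pivoting argument is the standard one from \cite{BGT11,PS16}, and we arrange it so that all types and characteristics are treated together.

\subsection{Preliminaries}

We need three known facts.
\begin{enumerate}[(F1)]
\item (Ruzsa; see \cite[(3.3)]{Hel15}.) If $B=B^{-1}$ is a finite nonempty subset of a group and $j\geq3$, then $|B^{j}|/|B|\leq(|B^{3}|/|B|)^{j-2}$.
\item (Olson \cite{Ols84}; see \cite[Prop.~2.2]{BDH21}.) If $B\ni e$ generates a finite group $\Gamma$, then $B^{3}=\Gamma$ or $|B^{3}|\geq2|B|$.
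\item There is an absolute constant $C_{0}$ such that, if $B\subseteq G(\Fq)^{+}$ and $|B|>C_{0}q^{-1/3}|G(\Fq)^{+}|$, then $B^{3}=G(\Fq)^{+}$. This follows from \cite[Cor.~1]{NP11}, because non-trivial complex representations of $G(\Fq)^{+}$ have degree $\gg q$ \cite{LS74}.
\end{enumerate}
We write $\Cl(g)$ for the conjugacy class of $g$ in $G$.

\begin{lemma}\label{le:degrees}
Let $G$ be of adjoint type, embedded in $\GL_{\delta}$ by its adjoint representation. There are a polynomial $\Delta$ and a number $1\leq D\leq\delta^{O(\delta)}$ with the following properties. Call $g\in G$ \emph{good} if $\Delta(g)\neq0$.
\begin{enumerate}[(i)]
\item Conjugates of good elements are good. A good element lies in a unique maximal torus, which is its centralizer.
\item For every maximal torus $T$ and every good $g$, the varieties $G\cap\{\Delta=0\}$, $T\cap\{\Delta=0\}$ and $\overline{\Cl(g)}$ have degree at most $D$. Their dimensions are at most $\delta-1$, $r-1$ and $\delta-r$, respectively.
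\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus containing the semisimple part $g_{s}$ of $g\in G$. The characteristic polynomial of $g$ is $(x-1)^{r}\prod_{\alpha}(x-\alpha(g_{s}))$, where $\alpha$ runs over the roots. Let $\Delta(g)$ be the discriminant of its quotient by $(x-1)^{r-1}$. This is a polynomial of degree $\leq2\delta^{2}$ in the entries of $g$. It is nonzero exactly when the $\alpha(g_{s})$ are distinct and different from $1$. The roots are distinct non-trivial characters, so $\Delta$ does not vanish identically on any maximal torus.

If $g$ is good, the centralizer of $g_{s}$ has identity component $T$. It therefore normalizes $T$ and permutes the roots, preserving their values at $g_{s}$. So it fixes every root, and it equals $T$. The unipotent part of $g$ lies in this centralizer, and hence is trivial. This proves (i) and the claims on dimensions.

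The simple roots identify $T$ with the variety $\{x_{i}y_{i}=1:1\leq i\leq r\}$, which has degree $\leq2^{r}$. In these coordinates the matrix entries have degree $\leq\delta$. Each root subgroup is parametrized by polynomials of degree $\leq3$. If $U,U^{-}$ are the opposite maximal unipotent subgroups normalized by $T$, then $U^{-}U$ is a product of $\delta-r$ root subgroups, and $U^{-}UT$ is dense in $G$. For good $g\in T$, the conjugates of $g$ by elements of $U^{-}U$ are thus dense in $\Cl(g)$. By \eqref{eq:image}, each of $T$, $G$ and $\overline{\Cl(g)}$ has degree $\leq2^{r}(6\delta)^{\delta}$. By B\'ezout we may take $D=2^{r+1}\delta^{2}(6\delta)^{\delta}$.
\end{proof}

\subsection{Pivoting and diameter bounds}

\begin{proposition}\label{pr:pivot}
Let $G$ be defined over $K$, and let $A\subseteq G(K)$ be finite with $e\in A=A^{-1}$. Assume that $\langle A\rangle$ is dense in $G$, or that $K=\Fq$ and $\langle A\rangle\supseteq G(\Fq)^{+}$. Let $m\geq1$ and $\kappa=|A^{\delta(6m+\lambda)}|/|A^{m}|$. Then at least one of the following holds:
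\begin{enumerate}[(I)]
\item $|A^{m}|\leq\delta^{O(\delta^{2})}\kappa^{\delta}$;
\item $K=\Fq$ and $|A^{m}|\geq\delta^{-O(\delta)}\kappa^{-3}q^{\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Mapping $A$ to the adjoint group preserves the hypotheses, and changes $|A^{m}|$ and $\kappa$ by factors of at most $r+1$. So we may assume that $G$ is as in Lemma~\ref{le:degrees}. Put $B=A^{m}$ and $t=\delta(\kappa|B|)^{1/\delta}$. Theorem~\ref{th:general} with $S=B^{6}$ gives
\begin{equation}\label{eq:de}
|B^{6}\cap V|\leq\deg(V)t^{\dim(V)}\qquad\text{for every subvariety $V\subseteq G$.}
\end{equation}
If $|B|\leq2D^{2}t^{\delta-1}$, then $|B|^{1/\delta}\leq2D^{2}\delta^{\delta}\kappa$, and (I) holds. Assume therefore that
\begin{equation}\label{eq:big}
|B|>2D^{2}t^{\delta-1}.
\end{equation}
By \eqref{eq:de}, at most $Dt^{\delta-1}$ elements of $B$ are not good, so $B$ contains a good element $g_{0}$. Let $T_{0}$ be its centralizer. Call a maximal torus \emph{involved} if it contains a good element of $B^{2}$; thus $T_{0}$ is involved.

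Let $T$ be involved, let $a\in A$, and put $T'=aTa^{-1}$. Then $T'$ contains a good element $g\in B^{4}$. The map $b\mapsto bgb^{-1}$ sends $B$ into $B^{6}\cap\Cl(g)$. Since $T'$ is the centralizer of $g$, each fibre has at most $|B^{2}\cap T'|$ elements. By \eqref{eq:de}, it follows that $|B^{2}\cap T'|\geq|B|/(Dt^{\delta-r})$, and that at most $Dt^{r-1}$ elements of $B^{2}\cap T'$ are not good. By \eqref{eq:big}, $T'$ contains at least $|B|/(2Dt^{\delta-r})$ good elements of $B^{2}$. In particular $T'$ is involved.

By induction, every $\langle A\rangle$-conjugate of $T_{0}$ contains at least that many good elements of $B^{2}$. Distinct maximal tori share no good elements, and $|B^{2}|\leq\kappa|B|$. Hence the number $\nu$ of these conjugates satisfies
\[\nu\leq2D\kappa t^{\delta-r}.\]
If $\langle A\rangle$ were dense, the normalizer of $T_{0}$ would then have finite index in $G$, which is false. So $K=\Fq$, and $T_{0}$ is defined over $\Fq$.

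The Weyl group has at most $\delta^{r}$ elements, because each is determined by the images of the simple roots. By \eqref{eq:order}, the normalizer of $T_{0}$ in $G(\Fq)$ has at most $\delta^{r}(2q)^{r}$ elements, while $|\langle A\rangle|\geq2^{-r}q^{\delta}/(r+1)$. Therefore $\nu\geq\delta^{-O(\delta)}q^{\delta-r}$, and so
\[q^{\delta-r}\leq\delta^{O(\delta)}\kappa t^{\delta-r}.\]
Raising this to the power $\delta/(\delta-r)\leq3/2$ gives $q^{\delta}\leq\delta^{O(\delta)}\kappa^{5/2}|B|$, which implies (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
For groups of bounded rank, which include the Suzuki and Ree groups, both statements are in \cite{PS16}. So we may assume that $L=G(\Fq)^{+}$ with $G$ adjoint. Let $A$ generate $L$, with $e\in A=A^{-1}$. We claim that, for some $1\leq E\leq\delta^{O(\delta)}$ and all $m\geq1$,
\begin{equation}\label{eq:growth}
A^{3m}=L\qquad\text{or}\qquad|A^{\delta(6m+\lambda)}|\geq E^{-1}|A^{m}|^{1+\frac{1}{9\delta}}.
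\end{equation}
Apply Proposition~\ref{pr:pivot}. In case (I), $\kappa\geq\delta^{-O(\delta)}|A^{m}|^{1/\delta}$. In case (II), if $A^{3m}\neq L$, then (F3) and \eqref{eq:order} give $|A^{m}|\leq C_{0}2^{r}q^{\delta-1/3}$, and so $\kappa\geq\delta^{-O(\delta)}q^{1/9}$. Since $|A^{m}|\leq(2q)^{\delta}$, this proves \eqref{eq:growth}.

(i) Suppose that $A^{3}\neq L$, and let $\tau=|A^{3}|/|A|$. By (F1) and \eqref{eq:growth} with $m=1$, we have $E\tau^{\delta(6+\lambda)}\geq|A|^{1/(9\delta)}$. By (F2), $\tau\geq2$, so $E\leq\tau^{O(r^{3})}$. Hence $\tau^{O(r^{3})}\geq|A|^{1/(9\delta)}$, and (i) follows from $\delta\leq4r^{2}$.

(ii) The powers of $A$ increase strictly until they reach $L$. So, for some $m_{0}$ with $\lambda\leq m_{0}\leq\delta^{O(\delta^{2})}$, either $A^{m_{0}}=L$ or $|A^{m_{0}}|\geq E^{18\delta}$. For $m\geq m_{0}$, \eqref{eq:growth} then gives $A^{3m}=L$ or $|A^{7\delta m}|\geq|A^{m}|^{1+1/(18\delta)}$. The second alternative can occur at most $O(\delta\log\log|L|)$ times in succession. Therefore
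\[\diam(L)\leq3m_{0}(7\delta)^{O(\delta\log\log|L|)}\leq\delta^{O(\delta^{2})}(\log|L|)^{O(\delta\log\delta)}.\]
Both inequalities in (ii) follow, because $\delta\leq4r^{2}$ and $\log|L|\gg r^{2}$.
\end{proof}

\subsection{The estimate for large sets}

A large set either grows enough to absorb the factor $\delta^{d}$, or it quickly fills up a finite group.

\begin{proof}[Proof of Theorem~\ref{th:large}]
Let $m=\lambda\delta$ and $B=A^{m}$, and note that $7m\leq217r\delta$. If $|B^{3}|\geq\delta^{\delta}|B|$, then Theorem~\ref{th:general} with $S=A$ gives
\[|A\cap V|\leq\deg(V)(\delta^{\delta}|B|)^{d/\delta}\leq\deg(V)|A^{3m}|^{d/\delta},\]
and we are done.

Suppose that $|B^{3}|<\delta^{\delta}|B|$, and apply Proposition~\ref{pr:pivot}. Since $A^{\delta(6m+\lambda)}\subseteq B^{7\delta}$, (F1) gives $\kappa\leq\delta^{7\delta^{2}}$. Case (I) would give $|A|\leq\delta^{O(\delta^{3})}$, which is excluded if $C$ is large. So $K=\Fq$ and $|B|\geq\delta^{-O(\delta^{2})}q^{\delta}$. Moreover $2q\geq|A|^{1/\delta}\geq\delta^{C\delta^{2}}$.

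Some coset of $G(\Fq)^{+}$ contains at least $|B|/(r+1)$ elements of $B$. As $B=B^{-1}$, we get, for $C$ large,
\[|B^{2}\cap G(\Fq)^{+}|\geq\frac{|B|}{r+1}>C_{0}q^{-1/3}|G(\Fq)^{+}|.\]
By (F3), $B^{6}\supseteq G(\Fq)^{+}$. There are at most $r+1$ left cosets of $G(\Fq)^{+}$, and $A$ generates $G(\Fq)$, so $A^{r}$ meets all of them. Hence $A^{7m}=G(\Fq)$. By \eqref{eq:order}, $|G(\Fq)|\geq q^{\delta}(1-r/q)\geq q^{\delta}/2$. Finally, \eqref{eq:trivial} gives
\[|A\cap V|\leq\deg(V)q^{d}\leq2\deg(V)|A^{7m}|^{d/\delta}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{se:concl}

\subsection{Small sets}
We have not decided whether \eqref{eq:dimest} holds for \emph{all} generating sets with $C_{1}=C^{d}\deg(V)$, for an absolute constant $C$, and with $C_{2}$ polynomial in $r$.

A positive answer would have the following consequence. Fix $q\geq2C$, and let $A\ni e$ be any generating set of $\SL_{n}(\Fq)$ that contains $q$ points of a line lying in $\SL_{n}$. Then $|A^{k}|\geq2^{n^{2}-1}$ for some $k=n^{O(1)}$. This is a growth statement over a fixed field in unbounded rank, the range in which Babai's conjecture is least understood. There the closure argument yields only $|A^{\lambda\delta}|\geq\binom{q-1+\delta}{\delta}$, which is polynomial in $n$.

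\subsection{The exponent in the product theorem}
By Theorem~\ref{th:growth} and the examples in \cite{PS16}, the best exponent for symmetric sets in \eqref{eq:prodthm} satisfies $r^{-5}\ll\varepsilon(r)\ll r^{-1}$. In our proof, a factor $r^{2}$ comes from pivoting and a factor $r^{3}$ from the length of the dimensional estimate. Theorem~\ref{th:lower} shows that the second factor cannot be reduced by shortening \eqref{eq:dimest} for general $A$ and $V$.

\begin{thebibliography}{EMST26}

\bibitem[BD24]{BD24} J.~Bajpai and D.~Dona. A CFSG-free explicit Jordan's theorem over arbitrary fields. arXiv:2411.11632.

\bibitem[BDH21]{BDH21} J.~Bajpai, D.~Dona and H.~A. Helfgott. Growth estimates and diameter bounds for untwisted classical groups. arXiv:2110.02942.

\bibitem[BDH24]{BDH24} J.~Bajpai, D.~Dona and H.~A. Helfgott. New dimensional estimates for subvarieties of linear algebraic groups. \emph{Vietnam J. Math.} 52 (2024), 479--518. arXiv:2308.09197.

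\bibitem[Bor91]{Bor91} A.~Borel. \emph{Linear algebraic groups}. 2nd edition, Springer, 1991.

\bibitem[BGT11]{BGT11} E.~Breuillard, B.~Green and T.~Tao. Approximate subgroups of linear groups. \emph{Geom. Funct. Anal.} 21 (2011), 774--819.

\bibitem[Car93]{Car93} R.~W. Carter. \emph{Finite groups of Lie type: conjugacy classes and complex characters}. Wiley, 1993.

\bibitem[EMST26]{EMST26} S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey. Diameter bounds for arbitrary finite groups and applications. arXiv:2604.15303.

\bibitem[Hel08]{Hel08} H.~A. Helfgott. Growth and generation in $\SL_{2}(\mathbb{Z}/p\mathbb{Z})$. \emph{Ann. of Math.} 167 (2008), 601--623.

\bibitem[Hel11]{Hel11} H.~A. Helfgott. Growth in $\SL_{3}(\mathbb{Z}/p\mathbb{Z})$. \emph{J. Eur. Math. Soc.} 13 (2011), 761--851.

\bibitem[Hel15]{Hel15} H.~A. Helfgott. Growth in groups: ideas and perspectives. \emph{Bull. Amer. Math. Soc.} 52 (2015), 357--413.

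\bibitem[Hru12]{Hru12} E.~Hrushovski. Stable group theory and approximate subgroups. \emph{J. Amer. Math. Soc.} 25 (2012), 189--243.

\bibitem[LS74]{LS74} V.~Landazuri and G.~M. Seitz. On the minimal degrees of projective representations of the finite Chevalley groups. \emph{J. Algebra} 32 (1974), 418--443.

\bibitem[LP11]{LP11} M.~J. Larsen and R.~Pink. Finite subgroups of algebraic groups. \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem[MT11]{MT11} G.~Malle and D.~Testerman. \emph{Linear algebraic groups and finite groups of Lie type}. Cambridge University Press, 2011.

\bibitem[MW81]{MW81} D.~W. Masser and G.~W\"ustholz. Zero estimates on group varieties I. \emph{Invent. Math.} 64 (1981), 489--516.

\bibitem[NW15]{NW15} Z.~Nie and A.~Y. Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory Ser. A} 134 (2015), 196--220.

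\bibitem[NP11]{NP11} N.~Nikolov and L.~Pyber. Product decompositions of quasirandom groups and a Jordan type theorem. \emph{J. Eur. Math. Soc.} 13 (2011), 1063--1077.

\bibitem[Ols84]{Ols84} J.~E. Olson. On the sum of two sets in a group. \emph{J. Number Theory} 18 (1984), 110--120.

\bibitem[Phi86]{Phi86} P.~Philippon. Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs. \emph{Bull. Soc. Math. France} 114 (1986), 355--383.

\bibitem[PS16]{PS16} L.~Pyber and E.~Szab\'o. Growth in finite simple groups of Lie type. \emph{J. Amer. Math. Soc.} 29 (2016), 95--146.

\bibitem[Rys00]{Rys00} I.~K. Rystsov. Estimation of the length of reset words for automata with simple idempotents. \emph{Cybernet. Systems Anal.} 36 (2000), 339--344.

\bibitem[Zhu24]{Zhu24} Y.~Zhu. A quadratic upper bound on the reset thresholds of synchronizing automata containing a transitive permutation group. arXiv:2407.08135.

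\end{thebibliography}
\end{document}
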